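\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fX}{\mathfrak X}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\sExt}{\mathcal Ext}
\newcommand{\sHom}{\mathcal Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}

\begin{document}

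\title[The Verlinde formula for Higgs bundles in every characteristic]{The Verlinde formula for Higgs bundles\\ in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Verlinde formula for the moduli space of $\SL_n$-Higgs bundles over an algebraically closed field of arbitrary characteristic, for every smooth curve of genus at least two and every positive level. Over the complex numbers the formula is due to Andersen, Gukov and Pei and to Halpern-Leistner. The main step is to show that, in every rank and degree, theta bundles have no higher cohomology on any fibre of the Hitchin map. Their sections therefore form a vector bundle on the Hitchin base, compatible with reduction modulo every prime.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a smooth connected projective curve of genus $g\geq2$ over an algebraically closed field $\Bbbk$, with canonical bundle $K$. For $n\geq 2$, let $M_H$ be the moduli space of semistable $\SL_n$-Higgs bundles $(E,\Phi)$. Thus $E$ has rank $n$ and trivialized determinant, and $\Phi:E\to E\otimes K$ has trace zero. Let $L$ be the line bundle with fibres $\det R\Gamma(\Sigma,E)^{-1}$. Scaling $\Phi$ grades the sections of $L^k$ by their degree in $\Phi$, and the \emph{Hitchin character} is the series
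$$\dim_tH^0(M_H,L^k)=\sum_{j\geq0}t^j\dim H^0_j(M_H,L^k).$$

To state the Verlinde formula, let $\mathcal Z_t$ be the finite set of $z\in\C[[t]]^n$ with $z_1\cdots z_n=1$ and distinct constant terms for which
$$z_i^{k+n}\prod_{j\neq i}\frac{1-tz_j/z_i}{1-tz_i/z_j}$$
is independent of $i$. On the lattice $\{\xi\in\Z^n:\sum\xi_i=0\}$ consider the symmetric bilinear form $H_t(z)$ given by
$$H_t(z)(\xi,\xi)=(k+n)\sum_i\xi_i^2+\sum_{i\neq j}\frac{tz_i}{z_j-tz_i}(\xi_i-\xi_j)^2 .$$
Taking its determinant in a basis of the lattice, put
$$\theta_t(z)=\frac{(1-t)^{n-1}}{\det H_t(z)}\prod_{i\neq j}(1-z_i/z_j)(1-tz_i/z_j).$$

\begin{thm}[Andersen--Gukov--Pei \cite{AGP}, Halpern-Leistner \cite{HL}]\label{thm:C}
If $\Bbbk=\C$ and $k\geq1$, then
\begin{equation}\label{eq:V}
\dim_tH^0(M_H,L^k)=\sum_{z\in\mathcal Z_t/S_n}\theta_t(z)^{1-g}.
\end{equation}
\end{thm}

The formula was proposed by Gukov and Pei \cite{GP}. Both proofs apply to all simple simply connected complex groups. They obtain the right-hand side as an Euler characteristic from the index theorem of Teleman and Woodward \cite{TW}. The higher cohomology is then removed by an argument of Teleman, which rests on the Lie algebra cohomology computations of \cite{FGT,FT}. Later extensions of the formula, such as \cite{HMP,GPRS,Tr}, are also over $\C$.

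This vanishing argument is not available in characteristic $p$, and neither is Kodaira vanishing. Spreading out leaves an unspecified set of bad primes. For moduli of vector bundles, Frobenius splitting has served as a substitute \cite{MR,SZ}, under restrictions on the characteristic or the curve. We show that the Verlinde formula for Higgs bundles needs no such restriction.

\begin{thm}\label{thm:Main}
Let $\Bbbk$ be an algebraically closed field of any characteristic. For every curve $\Sigma$ as above, every $n\geq2$ and every $k\geq1$, we have $H^i(M_H,L^k)=0$ for $i>0$, and formula \eqref{eq:V} holds.
\end{thm}

In particular the characteristic may be $2$, and it may divide $n$, $k$ or $k+n$. The level $k=0$ has to be excluded even over $\C$: for $n=2$ the right-hand side of \eqref{eq:V} is then $(1+t)^{3-3g}$, which has negative coefficients.

Theorem \ref{thm:Main} comes from a statement about individual Hitchin fibres. Let $M(n,d)$ be the moduli space of semistable Higgs bundles of rank $n$ and degree $d$, with Hitchin map
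$$h:M(n,d)\to B=\bigoplus_{i=1}^nH^0(\Sigma,K^i).$$
The spectral curves have arithmetic genus $\gamma=n^2(g-1)+1=\dim B$. A vector bundle $F$ on $\Sigma$ of rank $k\geq1$ with $\chi(E\otimes F)=0$ defines the \emph{theta bundle} $\Theta_F$, with fibres $\det R\Gamma(\Sigma,E\otimes F)^{-1}$.

\begin{thm}\label{thm:Fibres}
In every characteristic, each scheme-theoretic fibre of $h$ satisfies
$$H^i(h^{-1}(b),\Theta_F)=0\quad(i>0),\qquad \dim H^0(h^{-1}(b),\Theta_F)=k^\gamma .$$
On each fibre of $\det:h^{-1}(b)\to\Pic^d(\Sigma)$ the higher cohomology also vanishes, and the space of sections has dimension $n^gk^{\gamma-g}$.
\end{thm}

This gives an integral form of the Verlinde spaces. Let $B_0\subset B$ be the sum of the terms with $i\geq2$.

\begin{thm}\label{thm:Family}
Let $\Sigma$ be a smooth projective family of connected curves of genus $g\geq 2$ over a finitely generated ring $R$, and let $k\geq1$. Then $L^k$ has no higher cohomology, either on $M_H$ or on the stack of semistable $\SL_n$-Higgs bundles. The module $H^0(M_H,L^k)$ is projective of rank $n^gk^{(n^2-1)(g-1)}$ over the coordinate ring of $B_0$. The formation of $M_H$ and of this module commutes with every base change $R\to R'$. The same holds for $\Theta_F$ on $M(n,d)$, with $B$ in place of $B_0$ and with rank $k^\gamma$.
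\end{thm}

The authors of \cite{AGP} suggest proving the vanishing by taking direct images along the Hitchin map, and they name the singular and non-reduced fibres as the obstacle. We follow this route. First we construct a scheme $Y$, finite and flat over the base, such that restricting theta functions to $Y$ is an isomorphism. This splits off the higher direct images as a perfect complex. We then show that its amplitude is smaller than the codimension of its support, so that it is zero.

The second step cannot be carried out on $B$ itself. For $n=p$, the spectral curves $y^p=a$ have geometric genus $g$ but move in a family of dimension $(2p-1)(g-1)>g$, so the Severi inequality fails. We therefore replace $B$ by the space of all deformations of the spectral curve as an abstract curve.

The comparison of amplitude with codimension is modelled on Ng\^o's support theorem \cite{N}, on its extension by Chaudouard and Laumon \cite{CL}, and most closely on Arinkin's argument for compactified Jacobians \cite{A}. The pairing of a finite Quot scheme with itself by a theta function is an idea of Belkale \cite{Be} and of Marian and Oprea \cite{MO}, which we apply on spectral curves. It is specific to type $A$, and we do not prove the analogue of Theorem \ref{thm:Main} for other simple groups.

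Section \ref{Curves} contains the codimension estimate. Section \ref{Sheaves} extends the Hitchin fibration over the enlarged base, and Section \ref{Amplitude} bounds the amplitude. The scheme $Y$ is constructed in Section \ref{Quot}, and the theorems are proved in Section \ref{Proof}. Until that last section we take $\Bbbk=\overline{\mathbb F}_p$.

\section{Deformations of the nilpotent spectral curve}\label{Curves}

A projective curve $C$ is \emph{planar} if its completed local rings have the form $\Bbbk[[x,y]]/(f)$. Let $D_1,\dots,D_r$ be its reduced irreducible components, with multiplicities $m_i$ and geometric genera $g_i$. Let $\nu:\tilde C\to C$ be the normalization of $C_{\rm red}$.

Such a curve is a Cartier divisor in a smooth formal surface $S$. Indeed, $\cT^1_C=\sExt^1(\mathbb L_C,\cO_C)$ is a line bundle on a closed subscheme of $C$, so it is a quotient of a line bundle $N$ on $C$. Since $H^2$ vanishes on a curve, the surjection lifts to a class in $\Ext^1(\mathbb L_C,N^{-1})$. The corresponding thickening of $C$ is locally $\Bbbk[[x,y]]/(f^2)$, and iterating gives $S$. We have $N=\cO_S(C)|_C$ and $\omega_C=\omega_S\otimes N$. On the reduced singular locus of $C$, the bundle $\omega_S$ equals $\Lambda^2\Omega_C$ and so is independent of choices.

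Let $\fQ$ be the substack of the algebraic stack of all curves \cite{St} consisting of planar curves $C$ of arithmetic genus $\gamma$ such that
\begin{enumerate}
\item[(a)] $H^0(\cO_C)=\Bbbk$, and $\omega_C$ is ample and globally generated;
\item[(b)] $\omega_S$ has degree zero on each $D_i$ with $m_i>1$;
\item[(c)] some $g_i$ is positive.
\end{enumerate}
This substack is open. For (a) this is standard. Conditions (b) and (c) are constructible, and they pass to generizations: a curve in the singular locus specializes into the singular locus, and a rational curve specializes to a union of rational curves.

The spectral curve over $0\in B$ is $C_0=n\Sigma\subset S_0=T^*\Sigma$. It belongs to $\fQ$, because $\omega_{S_0}$ is trivial, $\cO_{C_0}=\bigoplus_{j=0}^{n-1}K^{-j}$, and $\omega_{C_0}$ is the pullback of $K^n$.

For $C$ in $\fQ$ put $\delta=\gamma-\sum g_i$. Call $C$ \emph{exceptional} if $r=1$, $m_1>1$, and the $(m_1!)$-th power of $\nu^*\omega_S$ is trivial.

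\begin{prop}\label{codim}
Let $U$ be a scheme of finite type, smooth over $\fQ$. If $C$ is the general member of an irreducible closed subset $Z\subset U$, then
$$\codim Z\geq\delta,$$
with strict inequality if $C$ is reducible or exceptional. Moreover $\delta>0$ for all singular $C$, the non-integral curves occur in codimension at least two, and $U$ is Cohen--Macaulay.
\end{prop}

\begin{proof}
Fix the numbers $m_i,g_i$. Let $\fN$ be the stack of curves $C$ together with finite maps $\nu_i:\tilde C_i\to C$ from smooth curves of genus $g_i$, such that in local planar embeddings $C$ is the Fitting support of $\bigoplus(\nu_{i*}\cO)^{\oplus m_i}$. We bound its dimension at a point where $\nu=\coprod\nu_i$ is the normalization.

Locally on $C$, a first-order deformation of this point embeds in $S$. It is then determined by the deformation of $\tilde C\to S$, and two embeddings differ by a section of $T_S|_C$. Thus infinitesimal automorphisms and first-order deformations are $\mathbb H^0$ and $\mathbb H^1$ of the complex
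$$T_S|_C\oplus\nu_*T_{\tilde C}\longrightarrow\nu_*\nu^*T_S .$$
The cokernel has finite support, so $\mathbb H^2=0$. By Riemann--Roch and (b),
\begin{equation}\label{eq:dimN}
\begin{aligned}
\dim\fN&\leq\chi(\nu^*T_S)-\chi(T_{\tilde C})-\chi(T_S|_C)\\
&=\sum_i(g_i-1)+2\gamma-2+\sum_i(m_i-1)\deg\omega_S|_{D_i}\\
&=3\gamma-3-\delta-(r-1).
\end{aligned}
\end{equation}
The map $\fN\to\fQ$ is representable near these points. Hence the same bound holds for the locus of curves of type $(m_i,g_i)$.

On the other hand, obstruction theory shows that every component of $\fQ$ has dimension at least $\chi(N)-\chi(T_S|_C)=3\gamma-3$, and that $\fQ$ is a local complete intersection if equality holds. Equality holds by \eqref{eq:dimN}. So $U$ is Cohen--Macaulay and $\codim Z\geq\delta+r-1$.

Suppose $r=1$ and $m=m_1>1$. At a general point $C$ is formally $\Spec\Bbbk[[x]][y]/(y^m)$. Reglue it there by $y\mapsto(1-\epsilon/x)y$, over $\Bbbk[\epsilon]/(\epsilon^j)$ for all $j$. This is a formal arc in $\fN$ along which $\tilde C$ is constant and $\nu^*\omega_S$ moves along a translate of an Abel--Jacobi curve. By (c), this bundle is generically of infinite order on the arc. The exceptional points are therefore nowhere dense in $\fN$, and the inequality is strict for them.

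The space $H^0(\omega_{\tilde C})$ has codimension $\delta$ in $H^0(\omega_C)$. If $C$ is singular, it consists of sections of the proper subsheaf $\nu_*\omega_{\tilde C}\subset\omega_C$, so $\delta>0$ by (a). Reducible curves thus occur in codimension at least two. Finally, if $C=mD$ with $m>1$, then (b) and adjunction give $\gamma-1=m^2(p_a(D)-1)$, whence $\delta\geq m^2-1\geq3$.
\end{proof}

\section{The Hitchin fibration over the enlarged base}\label{Sheaves}

In this section $U$ is any scheme of finite type over $\Bbbk$ or $\Z$, and $\cC\to U$ is a flat family of planar curves with ample dualizing sheaf. We assume that $C_0$ is the geometric fibre over a closed point $o$, and we shrink $U$ around $o$ when necessary.

In a local planar embedding, a flat family $\cE$ of pure one-dimensional sheaves on $\cC$ is the cokernel of a square matrix. We say that $\cE$ has \emph{Fitting support $\cC$} if the determinant is an equation of $\cC$. Equivalently, the zeroth Fitting ideal of $\cE$ in $\cO_\cC$ is zero, and the Hilbert polynomials of $\cE$ and $\cO_\cC$ have the same leading term.

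Let $\fX\to U$ be the stack of semistable sheaves with Fitting support $\cC$ and Euler characteristic $d+n(1-g)$. By \cite{La}, it is a quotient $[Q/G]$ by a general linear group, and the quotient $X=Q/\!/G$ is projective over $U$. Write
$$\fX\xrightarrow{\ q\ }X\xrightarrow{\ \pi\ }U .$$
Over the stable locus $q$ is a $\Gm$-gerbe. For the spectral curves over $B$, the stack $\fX$ is the stack $\fH$ of semistable Higgs bundles, and $X=M(n,d)$.

We also assume given a line bundle $\Xi$ on $\cC$ which restricts on $C_0$ to the pullback of $\det F$. Put
$$\fL=\det R\Gamma\big(\cE\otimes(\cO^{k-1}\oplus\Xi)\big)^{-1}.$$
The $K$-theory class of a vector bundle on a curve is determined by its rank and determinant, so $\fL$ extends the theta bundle.

\begin{lemma}[Laumon \cite{Lau}]\label{nilp}
The stack of nilpotent Higgs bundles of rank $m$ has pure dimension $m^2(g-1)$.
\end{lemma}

\begin{proof}
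We recall the argument, which works in any characteristic. Stratify by the ranks and degrees in the flag $(\ker\Phi^j)_j$. Let $\mathfrak p\supset\mathfrak n$ be the bundles of parabolic subalgebras and of their nilradicals. Deformations within a stratum are governed by ${\rm ad}\,\Phi:\mathfrak p\to\mathfrak n\otimes K$, which is generically surjective by the Jordan normal form. So the stratum has dimension $\chi(\mathfrak n\otimes K)-\chi(\mathfrak p)=-\chi(\mathcal End\,E)$.
\end{proof}

\begin{prop}\label{flat}
The map $\fX\to U$ is flat, and its fibres are local complete intersections of dimension $\gamma-1$.
\end{prop}

\begin{proof}
The map is closed, so it suffices to work along the fibre over $o$. We may then replace $U$ by an Artinian scheme with residue field $\Bbbk$. Cover $S_0$ by two affine opens, lift them to smooth $U$-schemes, and embed the two pieces of $\cC$ in the lifts. Since $T_{S_0}\to T_{S_0}|_{C_0}$ is surjective, the lifts can be glued, order by order, compatibly with the embeddings. So $\cC$ is a divisor in a deformation of $S_0$.

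Now $\fX$ is a fibre of the map sending a sheaf on this surface to its Fitting support. Give this fibre its derived structure. The derivative of the determinant is the trace (cf.\ \cite{STV}), so the tangent complex at $\cE$ is the fibre of the trace map
$$R\Hom_{S_0}(\cE,\cE)[1]\longrightarrow R\Gamma(C_0,N),\qquad N=\omega_{C_0}.$$
The map $\Ext^2(\cE,\cE)\to H^1(N)$ is surjective, being Serre dual to the inclusion of $H^0(\cO_{C_0})=\Bbbk$ in $\Hom(\cE,\cE)$. Hence the tangent complex lies in degrees $[-1,1]$. Its Euler characteristic is $C_0^2-\chi(N)=\gamma-1$, which by Lemma \ref{nilp} is the dimension of $\fX_o$. Thus a smooth chart of $\fX$ is cut out in a smooth $U$-scheme by equations forming a regular sequence on the closed fibre.
\end{proof}

The group $G$ is not linearly reductive, so passing from $\fX$ to $X$ needs an argument. We use three known results.
\begin{enumerate}
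\item[(F1)] If $G$ acts on a finitely generated algebra $A$ over a noetherian ring and $P$ is a finitely generated equivariant module, then $A^G$ is finitely generated and each $H^i(G,P)$ is a finite $A^G$-module \cite{vdK}.
\item[(F2)] The coordinate ring of the representation space of a quiver has a good filtration for the corresponding product of general linear groups \cite{Do}. It is therefore \emph{acyclic}: it has no higher group cohomology.
\item[(F3)] Let $\tau$ be the Tits form of a quiver. The moment map of the doubled quiver, with values in the tuples of total trace zero, is flat if $1-\tau$ is superadditive on nonzero dimension vectors \cite[Theorem 1.1]{CB}.
\end{enumerate}

\begin{prop}\label{space}
For every coherent sheaf $\mathcal G$ on $U$ we have, along $X_o$,
$$q_*(\cO_\fX\otimes\mathcal G)=\cO_X\otimes\mathcal G,\qquad R^iq_*(\cO_\fX\otimes\mathcal G)=0\quad(i>0).$$
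The map $\pi$ is flat, and $\fL$ descends to a relatively ample line bundle $\Theta$ on $X$. The fibres $X_b$ have dimension $\gamma$, and their strictly semistable loci have smaller dimension.
\end{prop}

\begin{proof}
Let $x\in X_o$ correspond to a polystable sheaf $\cE=\bigoplus\cE_i^{\oplus a_i}$, where $\cE_i$ has rank $n_i$ over $\Sigma$. Put $H=\prod\GL_{a_i}$, with Lie algebra $\mathfrak h$, and $V=\Ext^1_{S_0}(\cE,\cE)$.

\emph{The tangent cone of $\fH$.} By Proposition \ref{flat}, $\fH$ is a local complete intersection of dimension $2\gamma-1$ at $\cE$. Since $\dim V=2\gamma-2+2\dim H$, the miniversal deformation space of $\cE$ is cut out in $V$ by $\dim H-1$ equations. In particular stable sheaves are unobstructed, so the Serre pairing on $\Ext^1(\cE_i,\cE_i)$ is alternating even when $p=2$.

Thus $V$ is the representation space of a doubled quiver. The quadratic part of the equations is the Yoneda square, which is the moment map $\mu$. The Tits form satisfies
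$$1-\tau(\beta)=1+(g-1)\Big(\sum\beta_in_i\Big)^2 ,$$
and this is superadditive because $g\geq2$. By (F3), the quadratic parts form a regular sequence of length $\dim H-1$. The tangent cone is therefore $\mu^{-1}(0)=\Spec A_0$.

\emph{The ring $A_0$ is acyclic for $H$.} The bar construction represents $\Bbbk[V]\otimes^L_{\Bbbk[\mathfrak h]}\Bbbk$ by a complex in non-positive degrees, bounded in each internal degree. Its terms are acyclic by (F2), applied with extra loops. So it has no group hypercohomology in positive degrees. By the Koszul resolution, its cohomology modules are $A_0$ in degree $0$ and $A_0(-2)$ in degree $-1$, the latter coming from the vanishing of the trace of $\mu$. Hence $H^i(H,A_0)$ injects into $H^{i+2}(H,A_0(-2))$ for $i>0$. The claim follows by induction on the internal degree.

\emph{From the tangent cone to $\fH$.} In the presentation $\fH=[Q/G]$, let $\Spec A\subset Q$ be the preimage of an affine neighbourhood of $x$. Let $I$ be the ideal of the closed orbit $G/H$, and let $P$ be $A$ or $I\fL$. The group $H$ acts trivially on the fibre of $\fL$, since $\chi(\cE_i\otimes F)=0$. Each $I^jP/I^{j+1}P$ is thus induced from a graded piece of $A_0$, and is acyclic because $G/H$ is affine.

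It follows that $H^i(G,I^jP)\to H^i(G,P)$ is surjective for $i>0$ and all $j$. By (F1) for the Rees algebra $\bigoplus I^j$, the image lies in $I^GH^i(G,P)$ for large $j$. Nakayama's lemma gives $H^i(G,P)_x=0$. For $P=A$ this says that $R^iq_*\cO_\fH$ vanishes at $x$. For $P=I\fL$ it gives an invariant section trivializing $\fL$ near $x$. Both statements pass to $\fX_o$, which is cut out in $\fH$ by a regular sequence of invariant functions.

\emph{The general base.} For $i>0$, the half-exact functor $\mathcal G\mapsto R^iq_*(\cO_\fX\otimes\mathcal G)_x$ takes values in finite $\cO_{X,x}$-modules by (F1), and it kills the residue field of $o$. By Nakayama's lemma for half-exact functors \cite{OB}, it is zero. Hence $\mathcal G\mapsto q_*(\cO_\fX\otimes\mathcal G)_x$ is exact. This gives the first formula and the flatness of $\pi$. The same argument with $\fL$ in place of $\cO_\fX$ lifts the trivializing section, so $\fL$ descends.

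On $X_o$, the polarization from geometric invariant theory is the determinant bundle of a class on $\Sigma$ of positive rank and the same slope as $F$. So $\Theta$ is ample on $X_o$, and hence on nearby fibres. Finally, by Lemma \ref{nilp}, the stable locus of $X_o$ has dimension $\gamma$. Sums of at least two stable sheaves, of ranks $n_j$, depend on at most $\sum(n_j^2(g-1)+1)<\gamma$ parameters. Flatness and semicontinuity give the last assertion.
\end{proof}

\section{The cohomological amplitude}\label{Amplitude}

\begin{lemma}\label{abelian}
Let an abelian variety $A$ over an algebraically closed field act on a projective scheme $Z$. Let $\alpha:Z\to A'$ be an equivariant map to a torsor under the quotient of $A$ by a finite subgroup scheme of order $e$, and let $Z_0$ be a fibre. Suppose that a line bundle $\Theta$ pulls back to $\Theta_A\boxtimes\Theta|_{Z_0}$ on $A\times Z_0$, with $\Theta_A$ ample. Then
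$$H^i(Z,\Theta)=H^0(A',R^i\alpha_*\Theta),\qquad h^i(Z,\Theta)=\frac{h^0(\Theta_A)}{e}\,h^i(Z_0,\Theta).$$
\end{lemma}

\begin{proof}
Put $\mathcal G=R^i\alpha_*\Theta$. The base change of $Z$ along an orbit map $\phi:A\to A'$ is $A\times Z_0$, so $\phi^*\mathcal G=\Theta_A\otimes H^i(Z_0,\Theta)$. Thus $\mathcal G\otimes\phi_*\cO_A$ has no higher cohomology.

The bundle $\phi_*\cO_A$ is translation invariant. It is therefore a sum of unipotent bundles twisted by line bundles in $\Pic^0$ \cite{Mu}. As it has a section, it has a nonzero unipotent summand $\mathcal U$. The highest nonzero cohomology group of $\mathcal G$ is a quotient of the corresponding group of $\mathcal G\otimes\mathcal U$, so $\mathcal G$ has no higher cohomology. Now use the Leray spectral sequence and $\chi(\phi^*\mathcal G)=e\chi(\mathcal G)$.
\end{proof}

\begin{prop}\label{amp}
Assume that $U$ is smooth over $\fQ$, and let $C$ be the curve over a closed point $b$. Then $H^i(X_b,\Theta)=0$ for $i>\delta$. If $C$ is singular, irreducible and not exceptional, then also $H^\delta(X_b,\Theta)=0$.
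\end{prop}

\begin{proof}
The group $\Pic^0(C)$ acts on $X_b$ by tensor product, since the formation of $X$ commutes with flat base change. It is an extension of $\Pic^0(\tilde C)$ by an affine group. Because $\Bbbk=\overline{\mathbb F}_p$, it contains an abelian subvariety $A$ mapping isogenously onto $\Pic^0(\tilde C)$ \cite{Br}.

Modulo classes of points, the class of $\cE$ in the Grothendieck group of coherent sheaves on $C$ is $\sum m_i[\nu_*\cO_{\tilde C_i}]$. So the pullback of $\Theta$ along an orbit map $A\to X_b$ is numerically $k\sum m_i\theta_i$, where $\theta_i$ is the theta class of $\tilde C_i$. This class is ample. Sending a point to this pullback defines a morphism $\alpha:X_b\to\Pic(A)$, and by the seesaw principle Lemma \ref{abelian} applies on each connected component. The fibres of $\alpha$ have dimension at most $\gamma-\dim A=\delta$. This proves the first assertion.

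For the second, we first show that $\fX$ is smooth over $\Bbbk$ at every stable sheaf $\cE$ on $C$. Locally on $C$, the pair $(C,\cE)$ is deformed by deforming a square matrix on $S$, which is unobstructed. The global obstructions therefore lie in $H^1(\cT^1)$, where the sheaf $\cT^1$ of local first-order deformations is a quotient of
$$\sExt^1_S(\cE,\cE)=\cE\otimes\sHom_C(\cE,N).$$
If $C$ is reduced, then $\cT^1$ has finite support. Otherwise, by Serre duality on $C$, the group $H^1(\cT^1)$ is dual to a subspace of $\Hom(\cE,\cE\otimes\omega_S)$. By (b) and stability, a nonzero element of this space is an isomorphism. The torsion-free quotient of $\nu^*\cE$ has rank between $1$ and $m_1$, and taking its determinant would show that $C$ is exceptional. So $H^1(\cT^1)=0$ in both cases. Thus $X$ is smooth along the stable locus of $X_b$. By flatness $U$ is smooth at $b$, and we replace $U$ by a small neighbourhood of $b$.

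Let $X^\circ\subset X$ be the locus of line bundles on integral curves. It is smooth over $U$, and its relative canonical bundle is pulled back from $U$, so we may assume that $\omega_{X^\circ}$ is trivial. Line bundles are dense in the compactified Jacobian of an integral planar curve \cite{AIK}. By Propositions \ref{codim} and \ref{flat}, the complement of $q^{-1}X^\circ$ thus has codimension at least two in the Cohen--Macaulay stack $\fX$. So functions extend from $X^\circ$ to $X$, and the trace of Frobenius on $\omega_{X^\circ}$ extends to maps $\Fr^e_*\cO_X\to\cO_X$. These are surjective on the smooth locus of $X$. Twisting by $\Theta$ and restricting gives
\begin{equation}\label{eq:trace}
(\Fr^e_*\Theta^{p^e})|_{X_b}\longrightarrow\Theta|_{X_b}.
\end{equation}

The functor $R^\delta\alpha_*$ is right exact. The source of \eqref{eq:trace} has a finite filtration by quotients of $\Fr^e_*(\Theta^{p^e}|_{X_b})$. Since $\delta>0$, Serre vanishing shows that $R^\delta\alpha_*$ kills it for large $e$. The cokernel is supported on the strictly semistable locus, which is $A$-invariant of dimension less than $\gamma$. This locus meets the fibres of $\alpha$ in dimension less than $\delta$, so $R^\delta\alpha_*$ kills the cokernel too. Hence $R^\delta\alpha_*(\Theta|_{X_b})=0$, and Lemma \ref{abelian} finishes the proof.
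\end{proof}

\section{Theta functions and a finite Quot scheme}\label{Quot}

\begin{lemma}\label{count}
Let $C$ be a projective curve and $\mathfrak S$ a stack of finite type parametrizing pure sheaves $\cE$ on $C$. Let $\mathfrak B$ be an open substack of finite type of the stack of vector bundles $\cW$ on $C$, and assume that $\chi(\cE\otimes\cW)\leq c$ throughout. For general $\cW\in\mathfrak B$, the stack of pairs $(\cE,s)$ with $s:\cW^\vee\to\cE$ generically surjective has dimension at most $\dim\mathfrak S+c$.
\end{lemma}

\begin{proof}
For fixed $\cE$, deformations of $(\cW,s)$ are governed by $\mathcal End\,\cW\to\cE\otimes\cW$, whose cokernel has finite support. These pairs therefore form a smooth stack of dimension $\dim\mathfrak B+\chi(\cE\otimes\cW)$. Let $\cE$ vary and take a general fibre over $\mathfrak B$.
\end{proof}

Such a pair $(\cE,s)$ has no automorphisms. So if the bound is negative, there are no pairs at all.

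For a sheaf on $C_0$, rank and slope will mean those of its direct image on $\Sigma$. Since $n$ divides $\gamma-1$, there are locally free $\cO_{C_0}$-modules $\cW_0$, locally isomorphic to $\cO_{C_0}^k$, with
$$\chi(\cE\otimes\cW_0)=1-\gamma\qquad\text{for }\cE\in\fX_o .$$
The line bundle $\cM_0=\Xi|_{C_0}\otimes(\det\cW_0)^{-1}$ then has Euler characteristic zero.

\begin{lemma}\label{general}
We can choose $\cW_0$ so that $R\Gamma(C_0,\cM_0)=0$, and so that the pairs $(\cE,s)$ with $\cE\in\fX_o$ and $0\neq s\in H^0(\cE\otimes\cW_0)$ are finite in number and have $\cE$ stable.
\end{lemma}

\begin{proof}
Let $\cW_0$ be general in an open substack of finite type. The pure quotients $\cE'$ of the bundles $\cW_0^\vee$ with slope at most $d/n$ form a bounded family. If $\cE'$ has rank $m$, then $\chi(\cE'\otimes\cW_0)\leq-mn(g-1)$. By Lemmas \ref{nilp} and \ref{count}, the quotients of rank $m$ have dimension at most $m(m-n)(g-1)$, so there are none with $0<m<n$. Hence every nonzero $s$ is generically surjective. Also $\cE$ is stable, since otherwise $\cW_0^\vee$ would map nontrivially to a Jordan--H\"older factor of smaller rank. Lemma \ref{count} with $\mathfrak S=\fX_o$ gives the finiteness.

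The determinant map is smooth, so $\cM_0$ is general as well. A nonzero map $\cM_0^{-1}\to\cO_{C_0}$ is generically surjective onto one of the finitely many saturated ideals $\cE'=\bigoplus_{j=a}^{n-1}K^{-j}$, and these satisfy $\chi(\cE'\otimes\cM_0)\leq0$. By Lemma \ref{count} with $\mathfrak S$ a point, there are finitely many such maps. They can be scaled, so there are none.
\end{proof}

Fix such a $\cW_0$. From now on $(U,o)$ is a smooth chart of the stack of triples $(C,\Xi,\cW)$ at $(C_0,\Xi|_{C_0},\cW_0)$. It is smooth over $\fQ$, because vector bundles on curves are unobstructed. Put $\cM=\Xi\otimes(\det\cW)^{-1}$. We may assume that $\cM$ has no cohomology on any fibre.

Let $Y\to U$ parametrize the pairs $(\cE,s)$ with $\cE\in\fX$ and $0\neq s\in H^0(\cE\otimes\cW)$. The map $\fX\to U$ is closed, so after shrinking $U$ all these $\cE$ are stable. Then $Y$ is proper over $U$, and finite after shrinking again. Locally on the stable part of $X$, it is cut out by $a+\gamma-1$ equations in a $\mathbb P^{a-1}$-bundle. Its fibres have the expected dimension zero, so $Y$ is flat over $U$ by Proposition \ref{flat}.

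On the Jacobian of a smooth fibre, $-R\Gamma(\cE\otimes\cW)$ has total Chern class $e^{k\theta}$ up to numerical equivalence. By the Porteous formula, $Y$ has degree $(k\theta)^\gamma/\gamma!=k^\gamma$ over $U$. The direct image $\mathcal V$ of $\Theta|_Y$ is thus a vector bundle of rank $k^\gamma$ on $U$.

\begin{lemma}\label{pairing}
Suppose that the curve $C$ over a closed point $b$ is integral, and that the sheaves occurring in $Y_b$ are line bundles. Then $H^0(X_b,\Theta)\to H^0(Y_b,\Theta)$ is surjective.
\end{lemma}

\begin{proof}
Write $(\cE_y,s_y)$ for the universal pair over $Y_b$. Let $\mathcal R_y$ be the cokernel of the fibrewise injective map $s_y:\cE_y^{-1}\to\cW$. On $Y_b\times\fX_b$, the complexes
$$R\Gamma(\cE\otimes\mathcal R_y)\quad\text{and}\quad R\Gamma(\cE\otimes\cE_y^{-1}\otimes\cM)$$
are perfect of amplitude $[0,1]$ and rank zero. Let $\vartheta_1$ and $\vartheta_2$ be the canonical sections of their inverse determinants. The class of $\mathcal R_y\oplus(\cE_y^{-1}\otimes\cM)$ on the curve $C\times Y_b$ has rank $k$ and determinant $\Xi$. Hence $\vartheta=\vartheta_1\vartheta_2$ is an element of $\cO(Y_b)\otimes H^0(X_b,\Theta)$.

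Restrict $\vartheta$ to $Y_b\times Y_b$ and trivialize $\Theta$ on $Y_b$. We obtain a linear map
$$\vartheta:\cO(Y_b)^\vee\longrightarrow\cO(Y_b)$$
which factors through $H^0(X_b,\Theta)$. It suffices to show that this map is injective.

On $Y_b\times Y_b$, the composite $\cE_{y'}^{-1}\to\cW\to\mathcal R_y$ is a section of $\cE_{y'}\otimes\mathcal R_y$ whose zero scheme is the diagonal. Represent $R\Gamma(\cE_{y'}\otimes\mathcal R_y)$ by a square matrix. This section is then a vector in the kernel, whose entries generate the ideal of the diagonal. By Cramer's rule the ideal kills $\vartheta_1$, so our map is $\cO(Y_b)$-linear. The socle of $\cO(Y_b)^\vee$ is spanned by the evaluations at closed points. It remains to show that $\vartheta(y,\cdot)\neq0$ in $\cO_{Y_b,y}$ for each closed point $y$.

Fix $y$. The function $\vartheta_2(y,\cdot)$ is a unit at $y$, because $R\Gamma(\cM)=0$. As $\cE$ varies near $\cE_y$ in the Jacobian, we have minimal presentations
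$$R\Gamma(\cE\otimes\cE_y^{-1})=[\cO\xrightarrow{\ x\ }\cO^\gamma],\qquad R\Gamma(\cE\otimes\mathcal R_y)=[\cO^a\xrightarrow{\ \Psi\ }\cO^a].$$
The entries of $x$ are local coordinates, since they cut out the reduced point $\cE_y$. The complex $R\Gamma(\cE\otimes\cW)$ is an extension of the second complex by the first. Hence, for some matrix $\Psi'$, the scheme $Y_b$ is defined at $y$ by the equations
$$x+\Psi'(x)\sigma=0,\qquad\Psi(x)\sigma=0$$
in $\Bbbk[[x,\sigma_1,\dots,\sigma_a]]$. The first equation expresses $x$ in terms of $\sigma$. Thus $\cO_{Y_b,y}=\Bbbk[[\sigma]]/(\Psi\sigma)$, an Artinian complete intersection. In a ring so presented, $\det\Psi$ generates the socle \cite[\S2.3]{BH}. Therefore $\vartheta_1(y,\cdot)=\det\Psi$ is nonzero.
\end{proof}

\begin{prop}\label{split}
The restriction map $\pi_*\Theta\to\mathcal V$ is an isomorphism.
\end{prop}

\begin{proof}
Let $U'\subset U$ be the interior of the locus where $\delta\leq1$ and the hypotheses of Lemma \ref{pairing} hold. We claim that its complement has codimension at least two. By Proposition \ref{codim}, we need only consider singular integral curves, and these have codimension at least one. On such a curve, the sheaves which are not line bundles form a stack of dimension at most $\gamma-2$ \cite{AIK}. By Lemma \ref{count} they do not occur in $Y_b$ for general $\cW$, which proves the claim.

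Over $U'$, the fibres of $\pi$ have no higher cohomology by Proposition \ref{amp}. So there $\pi_*\Theta$ is locally free and commutes with base change. Its rank is $k^\gamma$, by Riemann--Roch on a Jacobian. By Lemma \ref{pairing}, the restriction map is an isomorphism over $U'$. Both $U$ and $\fX$ are Cohen--Macaulay, and $\fX\to U$ is flat. Hence sections of $\mathcal V$ and of $\pi_*\Theta=(\pi q)_*\fL$ extend uniquely from $U'$ to $U$.
\end{proof}

\section{Proof of the Verlinde formula}\label{Proof}

\begin{thm}\label{Vanish}
Over $\overline{\mathbb F}_p$, the bundle $\Theta_F$ has no higher cohomology on the nilpotent cone $h^{-1}(0)$, and its space of sections there has dimension $k^\gamma$.
\end{thm}

\begin{proof}
By Proposition \ref{space}, both $h^{-1}(0)$ and $X_o$ are the moduli space of $\fX_o$. By the same proposition, $R\pi_*\Theta$ is a perfect complex whose formation commutes with base change. Proposition \ref{split} says that the composite $\pi_*\Theta\to R\pi_*\Theta\to\mathcal V$ is an isomorphism. Therefore
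$$R\pi_*\Theta\cong\mathcal V\oplus\cK,$$
where $\cK=\tau_{\geq1}R\pi_*\Theta$ is perfect. We show that $\cK=0$.

Suppose that $Z$ is an irreducible component of its support, and let $C$ be the curve over a general closed point $b\in Z$. By Proposition \ref{amp}, $C$ is singular. If $C$ is reducible or exceptional, then $\codim Z>\delta$, and $H^i(X_b,\Theta)$ vanishes for $i>\delta$. Otherwise $\codim Z\geq\delta$, and it vanishes for $i\geq\delta$. In both cases $\cK$ is represented near $b$ by a complex of vector bundles in degrees $[0,a]$, with $a<\codim Z$.

Localize at the generic point of $Z$. There $\cK$ has cohomology of finite length, so it equals its own local cohomology. The local ring has depth $\codim Z$, so this local cohomology lies in degrees at least $\codim Z>a$. Thus $\cK$ vanishes at that point, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Fibres} and \ref{thm:Family}]
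Let $\Sigma$ and $F$ be defined over a finitely generated ring $R$, and form $\fH\to M(n,d)\to B$ over $R$. The Hitchin map is projective and $\Gm$-equivariant. So every nonempty closed invariant subset of $M(n,d)$ or of $B$ meets the fibre over the origin at some closed point of $\Spec R$. The residue field of such a point is finite, and Section \ref{Sheaves} applies there with $U=B$.

It follows that $\fH$ and $M(n,d)$ are flat over all of $B$, that $Rq_*\cO_\fH=\cO$, that $\Theta_F$ descends, and that $M(n,d)$ commutes with base change in $R$. In the same way, Theorem \ref{Vanish} and the theorem on cohomology and base change give $R^ih_*\Theta_F=0$ for $i>0$. Hence $h_*\Theta_F$ is locally free of rank $k^\gamma$ and commutes with base change. This proves Theorem \ref{thm:Family} for $M(n,d)$. Any curve and bundle over a field are defined over a finitely generated subring, so it also proves the first part of Theorem \ref{thm:Fibres}.

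The Jacobian $J$ of $\Sigma$ acts on a geometric fibre $h^{-1}(b)$. The determinant map is equivariant for the action on $\Pic^d(\Sigma)$ through multiplication by $n$, an isogeny of degree $n^{2g}$. The pullback of $\Theta_F$ along an orbit map has class $nk\theta$. It depends only on $\det E$, also in families, because locally on the base the $K$-theory class of $E$ is determined by its rank and determinant. So Lemma \ref{abelian} applies. On the fibres of $\det$ it gives the vanishing of higher cohomology, and it gives
$$h^0=k^\gamma\,n^{2g}/(nk)^g=n^gk^{\gamma-g}.$$
This completes the proof of Theorem \ref{thm:Fibres}.

By the same equivariance and the fibrewise criterion, both $\fH$ and $M(n,d)$ are flat over $B\times\Pic^d(\Sigma)$. Take $d=0$. The subscheme $B_0\times\{\cO\}$ is locally cut out by a regular sequence. By the Koszul complex, the equality $Rq_*\cO=\cO$ therefore persists on its preimages in $\fH$ and $M(n,0)$, after any base change in $R$.

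The stack of semistable $\SL_n$-Higgs bundles is a $\Gm$-torsor over the first preimage. Scalar automorphisms act on this torsor with weight $n$, so a sheaf of weight zero has the same cohomology as its pullback. Hence the second preimage is $M_H$, and the stack and the space have the same cohomology. \'Etale locally on $R$ we can take $F$ to be the sum of $k$ line bundles of degree $g-1$, and then $\Theta_F$ restricts to $L^k$. Now $M_H\to B_0$ is flat and projective, and Theorem \ref{thm:Fibres} gives the cohomology of $L^k$ on its fibres. Theorem \ref{thm:Family} follows from cohomology and base change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
The stack of smooth curves of genus $g$ is smooth over $\Z$. So $\Sigma$ is a geometric fibre of a family over an integral domain $R$ which is smooth over $\Z$, and this family also has fibres over $\C$. By Theorem \ref{thm:Family} and its proof, $L^k$ has no higher cohomology on any geometric fibre. Each $H^0_j(M_H,L^k)$ is a finitely generated projective $R$-module whose formation commutes with base change. Its fibres over $\Bbbk$ and over $\C$ thus have the same dimension, and \eqref{eq:V} follows from Theorem \ref{thm:C}.
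\end{proof}

\end{document}
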